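\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\dfn}[1]{{\bf #1}}

\title[Matrix convexity in commuting variables]{The undecidability of joint matrix convexity and the Kraus theorem in commuting variables}
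\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraus's theorem describes the matrix convex functions of one variable, and it has been extended to free noncommuting variables. We treat the two standard settings in which the variables commute. In the tensor product setting of the concavity theorems of Lieb and Ando, we show that no effective analogue exists: joint matrix convexity of a rational function of three variables is undecidable. Moreover, some rational function is jointly convex over all matrix algebras but not over all finite von Neumann algebras. For general commuting tuples we prove a complete Kraus theorem. A function is matrix convex if and only if it is so on every line, and then it is given by Kraus's formula with the measure replaced by a distribution satisfying a positivity condition on its marginals.
\end{abstract}

\maketitle

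\tableofcontents

\section{Introduction}

A function of one variable is matrix convex exactly when it is given by a certain integral formula. Pascoe and Tully-Doyle \cite{royal} found a ``royal road'' from this fact to a description of the matrix convex functions of any number of free variables. The best known convexity theorems in several matrix variables, however, concern variables which commute. The chief example is Lieb's concavity theorem \cite{lieb}, which underlies the strong subadditivity of quantum entropy. One would like to know all theorems of this kind, as one does in a single variable.

There are two standard ways to pose the question, and we show that they have opposite answers. If convexity is required along every segment of commuting tuples, then the one variable theorem determines everything. If it is required only on tensor products, as in Lieb's theorem, then there is no road at all: in three variables, the true statements cannot be listed by any algorithm.

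\subsection{The classical theorem}

Let $I$ be an open interval. A function $g:I\to\R$ is \dfn{matrix convex} if
\begin{equation}\label{convex}
g\big((1-t)A+tB\big)\le (1-t)g(A)+tg(B),\qquad 0\le t\le 1,
\end{equation}
for all self-adjoint matrices $A,B$ of the same size with spectra in $I$.

\begin{theorem}[Kraus \cite{kraus}, Bendat and Sherman \cite{bs}]\label{kraus}
Suppose $0\in I$. A function $g:I\to\R$ is matrix convex if and only if
\[
g(t)=a+bt+\int\frac{t^2}{1-t\la}\,d\mu(\la)
\]
for some $a,b\in\R$ and a finite positive measure $\mu$ supported on $\{\la: t\la\le1\text{ for all }t\in I\}$.
\end{theorem}

In free variables the integral becomes the butterfly realization, due to Helton, McCullough and Vinnikov \cite{hmv} for rational functions and to Pascoe and Tully-Doyle \cite{royal} in general. See also P\'alfia \cite{palfia}.

\subsection{Convexity in commuting variables}

Let $G\subseteq\R^d$ be open and convex. A \dfn{commuting tuple in $G$} is a $d$-tuple $A$ of commuting self-adjoint matrices with joint spectrum in $G$. For $f:G\to\R$, the spectral theorem defines $f(A)$. This is the setting in which Agler, McCarthy and Young \cite{amy} extended L\"owner's theorem.

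Two commuting tuples $A,B$ are \dfn{compatible} if $(A+B)/2$ is a commuting tuple; compare \cite{hp}. Equivalently, $[A_i,B_j]+[B_i,A_j]=0$ for all $i,j$. Every real linear combination of $A$ and $B$ is then a commuting tuple. Testing against linear functionals shows that the convex combinations are in $G$ when $A$ and $B$ are. We call $f$ \dfn{matrix convex} if it satisfies \eqref{convex} for all compatible commuting tuples in $G$.

Now let $G$ be a product of intervals. We call $f$ \dfn{jointly matrix convex} if it satisfies \eqref{convex} whenever $A$ and $B$ act on a space $\C^{n_1}\otimes\dots\otimes\C^{n_d}$, with $A_i$ and $B_i$ acting on the $i$-th factor alone. This functional calculus goes back to Kor\'anyi \cite{koranyi}. For $d=2$, the condition says that
\[
(a,b)\mapsto \tr X^*f(L_a,R_b)X
\]
is convex for every matrix $X$, where $L_a$ and $R_b$ denote left and right multiplication. Lieb's theorem states that $-x^py^q$ is jointly matrix convex on $(0,\infty)^2$ when $p,q\ge0$ and $p+q\le1$.

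Matrix convex functions are jointly matrix convex. The converse fails: $1/(xy)$ is jointly matrix convex \cite{ando}, whereas its restriction to the diagonal is not matrix convex. Many jointly matrix convex functions are known \cite{lieb,epstein,ando,hansen06,zhang}, and Hansen \cite{hansen97} gave a general sufficient condition, the positivity of his generalized Hessian matrices.

\subsection{The main theorems}

Let $\mathcal R_d$ be the set of quotients $p/q$ with $p,q\in\Q[x_1,\dots,x_d]$ and $q$ nowhere zero on $[-1,1]^d$.

\begin{theorem}\label{undecidable}
Let $d\ge3$. The set of $f\in\mathcal R_d$ which are jointly matrix convex on $(-1,1)^d$ is not recursively enumerable. In particular, no algorithm decides joint matrix convexity.
\end{theorem}

Thus no system of finite, mechanically checkable certificates accounts for all jointly matrix convex rational functions, whether the certificates are sums of squares, finite dimensional realizations, or anything else. For matrices of a fixed size the question is decidable by Tarski's theorem, so there is also no computable bound on the size of the smallest counterexample.

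Lieb's theorem remains true in von Neumann algebras \cite{araki}. Our second result shows that this is not a general principle. By a \dfn{tracial algebra} we mean a von Neumann algebra $\cM$ with a faithful normal tracial state $\tau$. It acts on $L^2(\cM,\tau)$ on the left and on the right.

\begin{theorem}\label{connes}
There are a function $f\in\mathcal R_3$, jointly matrix convex on $(-1,1)^3$, and a tracial algebra $\cM$ such that
\[
(a,b,z)\mapsto\ip{f(L_a,R_b,z)1}{1}_{L^2(\cM,\tau)}
\]
is not convex. Here $z\in(-1,1)$, and $a,b$ range over the self-adjoint elements of $\cM$ of norm less than $1$.
\end{theorem}

We do not know whether these two theorems hold for $d=2$.

For the stronger notion of convexity we obtain a complete description. Let
\[
G^\circ=\{\xi\in\R^d:x\cdot\xi\le1\text{ for all }x\in G\}
\]
be the polar of $G$. Given a compactly supported distribution $\nu$ on $\R^d$ and $x\in\R^d$, define the \dfn{marginal} $\nu_x$, a distribution in one variable $\la$, by $\ip{\nu_x}{\psi}=\ip{\nu}{\psi(x\cdot\xi)}$. We call $\nu$ a \dfn{Kraus distribution} if it is real and $\la^2\nu_x$ is a positive measure for every $x$.

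\begin{theorem}[A commutative Kraus theorem]\label{commkraus}
Let $G\subseteq\R^d$ be open and convex with $0\in G$, and let $f:G\to\R$. The following are equivalent.
\begin{enumerate}
\item $f$ is matrix convex.
\item The restriction of $f$ to every line is matrix convex.
\item $f$ is real analytic near $0$, and its restriction to every line through $0$ is matrix convex.
\item There is a Kraus distribution $\nu$ supported in $G^\circ$ such that
\begin{equation}\label{formula}
f(x)=\ip{\nu}{\frac1{1-x\cdot\xi}}.
\end{equation}
\end{enumerate}
In this case $f$ also satisfies \eqref{convex} for compatible commuting tuples of bounded operators.
\end{theorem}

For $d=1$, formula \eqref{formula} is that of Theorem \ref{kraus}, with $\mu=\la^2\nu$. The theorem makes matrix convexity of rational functions decidable. It does not follow from the free theory, since for $d\ge3$ some matrix convex functions have no matrix convex free extension (Corollary \ref{jensen}).

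\subsection{Sources of the methods}

Theorems \ref{undecidable} and \ref{connes} rest on the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{mip}. Positivity of polynomials in two commuting families of free variables is already known to be undecidable; see Mehta, Slofstra and Zhao \cite{msz}. Our difficulty is that each tensor factor carries only one matrix and one direction, and the only expression available is the second derivative of a scalar function. We borrow the description of perfect strategies by orthogonality graphs \cite{mr}, and the fact that perfectly correlated measurements produce a trace \cite{psstw}.

The proof of Theorem \ref{commkraus} uses Pick functions in the manner of Epstein \cite{epstein} and G\aa rding \cite{garding}. The closest earlier result is the theorem of Pascoe and Tully-Doyle \cite{regal} that matrix monotonicity along M\"obius curves characterizes the Pick functions of several variables. Condition (2) was used by He, Saunderson and Fawzi \cite{hsf} to construct self-concordant barriers. Formula \eqref{formula} is a Fantappi\`e transform; for its positivity properties on the complex ball, see McCarthy and Putinar \cite{mp}.

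\subsection{Structure of the paper}

In Section \ref{sec:prelude}, we encode a nonlocal game in a minimization problem for two self-adjoint elements of a tracial algebra. In Section \ref{sec:undec}, we turn that problem into the convexity of a rational function and prove Theorems \ref{undecidable} and \ref{connes}. Sections \ref{sec:kraus} and \ref{sec:cont} can be read independently of these. They contain the proof of Theorem \ref{commkraus} and the resulting continuation theorems.

\section{Prelude: a game as a pair of self-adjoint operators}\label{sec:prelude}

A \dfn{game} consists of finite sets of questions and answers for two players, a probability distribution on pairs of questions, and a rule which accepts or rejects each pair of answers to each pair of questions. A \dfn{strategy} consists of a unit vector in a tensor product of two finite dimensional Hilbert spaces and, for each player and question, a positive operator valued measure on that player's factor, indexed by the answers. The \dfn{value} of the game is the supremum of the acceptance probability over all strategies.

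Number the triples (player, question, answer) as $1,\dots,N$. Divide them into classes $V_1,\dots,V_m$ according to the player and the question. Write $n\sim t$ in either of the following cases:
\begin{enumerate}
\item $n$ and $t$ are distinct members of one class;
\item $n$ and $t$ belong to different players, their questions are asked together with positive probability, and their answers are rejected.
\end{enumerate}
A \dfn{solution} of the game in a tracial algebra is a family of projections $e_1,\dots,e_N$ such that $\sum_{n\in V_q}e_n=1$ for each $q$, and $e_ne_t=0$ whenever $n\sim t$.

\begin{theorem}[Ji, Natarajan, Vidick, Wright, Yuen \cite{mip}]\label{mipre}
There is an algorithm assigning to each Turing machine a game with the following properties. If the machine halts, the game has a solution in a matrix algebra. If it does not halt, the game has value at most $1/2$.
\end{theorem}

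In the halting case, \cite{mip} provides a projective strategy with acceptance probability $1$ which is \emph{consistent}: its vector $v$ satisfies $(e\otimes1)v=(1\otimes e)v$ for every projection $e$ used by either player. The support of the reduced state of $v$ is then invariant under these projections, and their restrictions to it form a solution.

The following consequence is standard.

\begin{lemma}\label{tracialsolution}
There is a machine which does not halt, but whose game has a solution in a tracial algebra.
\end{lemma}
\begin{proof}
Consider linear functionals on the polynomials of degree at most $2k$ in self-adjoint letters $e_n$ which are unital, tracial, nonnegative on hermitian squares, and zero on multiples of the relations defining a solution. For each $k$, the existence of such a functional is decidable by Tarski's theorem. If one exists for every $k$, then compactness and the GNS construction give a solution in a tracial algebra. So the machines whose games have no such solution form a recursively enumerable set. By Theorem \ref{mipre}, it is contained in the set of non-halting machines, which is not recursively enumerable.
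\end{proof}

Fix a game. We attach to it the following data, all of which can be computed from it. Let $\cS$ consist of a symbol $*$, the singletons $\{n\}$ with $1\le n\le N$, and the two element sets $\{n,t\}\subseteq\{1,\dots,N\}$ with $n\not\sim t$. Put
\[
r=|\cS|,\qquad \sigma=\frac1{100r}.
\]
Choose a large integer $\Lambda\ge2$, put $c=8N^2\Lambda^N$, and then choose an integer $y_0>\Lambda^N$ and a rational $\eta\in(0,1)$, so that
\begin{equation}\label{parameters}
8N^3\Lambda^{-1/2}+\frac{cN}{y_0}+2cN\eta\le\sigma .
\end{equation}
Put $y_n=\Lambda^n$ for $1\le n\le N$. Put $x_*=1$, and choose distinct rationals $x_s\in(0,\eta)$ for the other $s\in\cS$. Define
\[
\phi(y)=c\sum_{l=1}^N\frac{y_l^2}{y_l+y},\qquad
k_{nt}=c\sum_{l=1}^N\frac{y_l^2}{(y_l+y_n)^2(y_l+y_t)}
\]
for $0\le n,t\le N$, and let $\kappa_n=\sqrt{k_{nn}}$ for $n\ge1$. Each fraction in $k_{nt}$ is at most $1/y_t$ and at most $1/y_n$. Using this, and the term $l=n$ of $k_{nn}$, we get
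\begin{equation}\label{kernel}
0<k_{nt}\le\frac{cN}{\max(y_n,y_t)},\qquad \kappa_n^2\ge\frac c{8y_n}\ge N^2 .
\end{equation}
In particular the kernel is nearly diagonal:
\begin{equation}\label{diagonal}
\frac{k_{nt}}{\kappa_n\kappa_t}\le 8N\Lambda^{-1/2}\qquad\text{for distinct }n,t\ge1 .
\end{equation}

Define a finite subset of the plane by
\[
\Sigma=\{(x_s,y_n): s=*,\text{ or } n=0,\text{ or } n\in s\},
\]
and define $w:\Sigma\to\R$ by
\[
w(x_s,y_n)=
\begin{cases}
2\sigma & s\ne*,\\
2\sigma+m-\frac1{25} & s=*,\ n=0,\\
2\sigma+m-\frac1{25}-2\kappa_n & s=*,\ n\ge1.
\end{cases}
\]
A pair $(a,b)$ in a tracial algebra is \dfn{supported on $\Sigma$} if
\[
a=\sum_{s\in\cS}x_sP_s,\qquad b=\sum_{n=0}^Ny_nQ_n,
\]
where $(P_s)$ and $(Q_n)$ are families of projections with sum $1$, and $P_sQ_n=0$ whenever $(x_s,y_n)\notin\Sigma$. Write $P=P_*$ and $\norm{u}_2^2=\tau(u^*u)$. The \dfn{energy} of the pair is
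\begin{align*}
\cE(a,b)&=\sum_{n,t=0}^Nk_{nt}\norm{Q_naQ_t}_2^2+\sum_{(x_s,y_n)\in\Sigma}w(x_s,y_n)\tau(P_sQ_n)\\
&=\sum_{n,t=0}^Nk_{nt}\norm{Q_naQ_t}_2^2-2\sum_{n=1}^N\kappa_n\tau(PQ_n)+\Big(m-\frac1{25}\Big)\tau(P)+2\sigma .
\end{align*}

The next two lemmas show that pairs of small energy correspond to solutions of the game.

\begin{lemma}\label{sound}
Let $(a,b)$ be supported on $\Sigma$ with $\cE(a,b)\le\sigma$. Put $E_n=\kappa_nPQ_nP$ for $n\ge1$. Then $E_nE_t=0$ whenever $n\sim t$, and
\[
\sum_{q=1}^m\Big\|P-\sum_{n\in V_q}E_n\Big\|_2^2<\frac{\tau(P)}{25}.
\]
In particular, $P\neq0$.
\end{lemma}
\begin{proof}
Let $n\sim t$. No $s\ne*$ contains both $n$ and $t$, so $Q_nP_sQ_t=0$ for all $s\neq*$. Hence $Q_nPQ_t=Q_nQ_t=0$, and so $E_nE_t=0$. The left side of the asserted inequality therefore equals
\[
m\tau(P)-2\sum_{n=1}^N\kappa_n\tau(PQ_n)+\sum_{n=1}^Nk_{nn}\norm{PQ_nP}_2^2 .
\]
Since $0\le P\le a$, we have $\norm{PQ_nP}_2=\norm{Q_nPQ_n}_2\le\norm{Q_naQ_n}_2$. As all $k_{nt}$ are positive, the displayed quantity is at most $\cE(a,b)-2\sigma+\tau(P)/25$.
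\end{proof}

\begin{lemma}\label{complete}
Suppose the game has a solution in a tracial algebra $\cN$. Then $M_r(\cN)$ contains a pair $(a,b)$ supported on $\Sigma$ with $\cE(a,b)\le-\sigma$.
\end{lemma}
\begin{proof}
Index the rows by $\cS$, and let the $P_s$ be the diagonal matrix units, so that $\tau(P)=1/r$. For $1\le n\le N$, define a column $U_n$ over $\cN$ with the following entries:
\begin{itemize}
\item $\kappa_n^{-1/2}e_n$ in row $*$;
\item $\operatorname{sign}(n-t)\,\kappa_n^{-1/2}e_n$ in each row $\{n,t\}$ with $t\ne n$;
\item $(1-d_n\kappa_n^{-1}e_n)^{1/2}$ in row $\{n\}$, where $d_n$ is the number of rows in the first two items;
\item $0$ in all other rows.
\end{itemize}
The square root exists because $d_n\le N\le\kappa_n$, and $U_n^*U_n=1$. For $n\neq t$ we have $U_n^*U_t=0$. Indeed, if $n\sim t$, only row $*$ contributes, and $e_ne_t=0$. Otherwise the contributions of rows $*$ and $\{n,t\}$ cancel.

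Thus the $Q_n=U_nU_n^*$ are orthogonal projections. Put $Q_0=1-\sum_{n\ge1}Q_n$. The resulting pair $(a,b)$ is supported on $\Sigma$, and $\kappa_nPQ_nP$ is the projection $e_n$ placed in the corner $P$. It follows that
\[
\sum_{n=1}^N\kappa_n\tau(PQ_n)=\sum_{n=1}^Nk_{nn}\norm{Q_nPQ_n}_2^2=m\tau(P).
\]

Consider the remaining terms of $\sum k_{nt}\norm{Q_nPQ_t}_2^2$. For distinct $n,t\ge1$,
\[
\norm{Q_nPQ_t}_2^2=\tau(PQ_nPQ_tP)\le(\kappa_n\kappa_t)^{-1},
\]
so by \eqref{diagonal} these terms contribute at most $8N^3\Lambda^{-1/2}$. By \eqref{kernel}, the terms with $n=0$ or $t=0$ contribute at most $cN/y_0$. Finally, $k_{nt}\le cN$, so replacing $P$ by $a$ changes the sum by at most $cN\norm{a-P}_2\norm{a+P}_2\le2cN\eta$. By \eqref{parameters},
\[
\cE(a,b)\le\sigma-\frac1{25r}+2\sigma=-\sigma.\qedhere
\]
\end{proof}

\section{Undecidability of joint matrix convexity}\label{sec:undec}

For a rational function $f$, write
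\[
f(A+tH)=f(A)+t\,\Delta f+t^2\,\Delta^2f+O(t^3),
\]
where $A_i$ and $H_i$ are self-adjoint and commute with $A_j$ and $H_j$ for $j\ne i$. Joint matrix convexity means that $\Delta^2f\ge0$ whenever $A$ is in the domain and $A_i,H_i$ act on the $i$-th tensor factor. In three variables, we call the point $(A,B,C)$ and the direction $(H,K,Z)$.

We keep the notation of Section \ref{sec:prelude}. The resolvent expansion gives
\[
\Delta^2\phi(B)[K]=c\sum_{l=1}^Ny_l^2\,(y_l+B)^{-1}K(y_l+B)^{-1}K(y_l+B)^{-1},
\]
which is positive semidefinite when $B\ge0$. For a pair supported on $\Sigma$, it follows that
\begin{equation}\label{tracehessian}
\tau\big(\Delta^2\phi(b)[a]\big)=\sum_{n,t=0}^Nk_{nt}\norm{Q_naQ_t}_2^2 .
\end{equation}

The idea of the reduction is as follows. At $C=0$ and $Z=1$, a term $z^2W(x,y)$ contributes exactly $W(A,B)$ to $\Delta^2f$, and the polynomial $x^2+y^2-2xyz$ contributes
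\[
(H-B)^2+(K-A)^2-A^2-B^2 .
\]
A large multiple of the two squares forces the \emph{direction} on each tensor factor to imitate the \emph{point} on the other. A vector on which this happens defines a trace, and what remains of $\Delta^2f$ is the energy.

\subsection{From tensor products to traces}

Put $I=[0,2]$ and $J=[0,y_0+1]$. Extend $w$ to a continuous real function on $I\times J$, and let $\theta(x,y)$ be the distance from $(x,y)$ to $\Sigma$. A \dfn{bipartite system} consists of self-adjoint matrices $A,H$ acting on the first factor of a tensor product and $B,K$ acting on the second, where $A$ and $B$ have spectra in $I$ and $J$. No bound is imposed on $H$ or $K$.

\begin{lemma}\label{penalty}
Suppose the game has value at most $1/2$. Then there is a positive integer $M$ such that every bipartite system satisfies
\[
M\big((H-B)^2+(K-A)^2+\theta(A,B)\big)+\Delta^2\phi(B)[K]+w(A,B)\ge\sigma .
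\]
\end{lemma}
\begin{proof}
Suppose that for each $M$ there are a bipartite system and a unit vector $v$ at which the quadratic form of the left side is less than $\sigma$. We suppress the dependence on $M$, and take all limits as $M\to\infty$. Since $\Delta^2\phi\ge0$ and $w$ is bounded,
\begin{equation}\label{imitate}
\norm{(H-B)v}\to0,\qquad \norm{(K-A)v}\to0,\qquad\ip{\theta(A,B)v}{v}\to0 .
\end{equation}

\emph{Step 1: a trace.} Let $\hat H$ be obtained by applying to $H$ the nearest point map $\R\to J$, and let $\hat K$ be obtained by applying to $K$ the nearest point map $\R\to I$. As $H$ commutes with $B$, we have $(\hat H-B)^2\le(H-B)^2$. Likewise $(\hat K-A)^2\le(K-A)^2$.

Let $\cA$ be the universal unital $C^*$-algebra generated by self-adjoint elements $a$ and $b$ with spectra in $I$ and $J$. Define a $*$-homomorphism $\pi$ and a $*$-antihomomorphism $\rho$ on $\cA$ by
\[
\pi(a)=A,\quad\pi(b)=\hat H,\qquad\rho(a)=\hat K,\quad\rho(b)=B .
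\]
Their ranges act on different factors. The set of $u\in\cA$ with $\norm{(\pi(u)-\rho(u))v}\to0$ is a closed subspace containing $1$, $a$ and $b$. It is an algebra, because
\[
\pi(uu')-\rho(uu')=\pi(u)\big(\pi(u')-\rho(u')\big)+\rho(u')\big(\pi(u)-\rho(u)\big).
\]
So it is all of $\cA$. Pass to a subsequence along which $\ip{\pi(u)v}{v}$ converges to a state $\tau(u)$. Then
\begin{equation}\label{limit}
\ip{\pi(u)\rho(u')v}{v}\to\tau(uu')\qquad(u,u'\in\cA).
\end{equation}
The left side equals $\ip{\pi(u)v}{\rho(u')^*v}$, which tends to $\tau(u'u)$. Hence $\tau$ is a trace.

Let $\cM$ be the tracial algebra given by the GNS construction, and write $a,b$ also for the images of the generators. By \eqref{limit}, the spectral measures of $(A,B)$ at $v$ converge weakly to a measure $\mu$ with $\int p(x)q(y)\,d\mu=\tau(p(a)q(b))$ for continuous $p,q$. By \eqref{imitate}, $\mu$ is concentrated on $\Sigma$. Since the trace on $\cM$ is faithful, the pair $(a,b)$ in $\cM$ is supported on $\Sigma$, and
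\[
\ip{w(A,B)v}{v}\to\sum_{(x_s,y_n)\in\Sigma}w(x_s,y_n)\tau(P_sQ_n).
\]

\emph{Step 2: the energy is at most $\sigma$.} The norm of $K$ may be unbounded, so we cannot simply pass to the limit in $\Delta^2\phi$. A lower bound suffices. Fix $l$, and put
\[
h=(y_l+b)^{-1}\in\cA,\qquad S=\rho(h)=(y_l+B)^{-1},\qquad v'=\pi(hah)v.
\]
Expanding $\|S^{1/2}KSv-S^{-1/2}v'\|^2\ge0$ gives
\[
\ip{SKSKSv}{v}\ge2\re\ip{Sv}{Kv'}-\ip{S^{-1}v'}{v'}.
\]
As $K$ commutes with the range of $\pi$, \eqref{imitate} shows that
\[
Kv'=\pi(hah)Kv=\pi(haha)v+o(1).
\]
By \eqref{limit}, both $\ip{Sv}{Kv'}$ and $\ip{S^{-1}v'}{v'}$ tend to $\tau(hahah)$. Summing over $l$, we get
\[
\liminf\ip{\Delta^2\phi(B)[K]v}{v}\ge\tau\big(\Delta^2\phi(b)[a]\big).
\]
Together with \eqref{tracehessian} and Step 1, this gives $\cE(a,b)\le\sigma$.

\emph{Step 3: a good strategy.} Take $E_n$ as in Lemma \ref{sound}, and put $F_n=\min(E_n,1)$. Then $F_nF_t=0$ for $n\sim t$, and
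\[
D_q:=\sum_{n\in V_q}F_n=\min\Big(\sum_{n\in V_q}E_n,\,1\Big)\le P .
\]
Truncation does not increase the distance to $P$, so Lemma \ref{sound} gives
\[
\tau(P-D_q)\le\norm{P}_2\norm{P-D_q}_2\le\tau(P)/5.
\]
Since $\tau\big((P-D_q)(P-D_{q'})\big)\ge0$, it follows that
\begin{equation}\label{threefifths}
\tau(D_qD_{q'})\ge\tfrac35\tau(P)\qquad\text{for all }q,q'.
\end{equation}

The elements $a,b\in\cM$ have finite spectra, so $P$ and the $F_n$ lie in the image of $\cA$. Lift them to positive elements $p$ and $u_n$ of $\cA$. We may assume that $\sum_{n\in V_q}u_n\le1$: replace $u_n$ by $g^{-1/2}u_ng^{-1/2}$, where $g=\max(1,\sum_{t\in V_q}u_t)$ has image $1$.

Let the players share the normalization of $\pi(p)v$. The first measures with the operators $\pi(u_n)$ and the second with the operators $\rho(u_t)$. On the leftover outcome they answer arbitrarily. By \eqref{limit}, the probability of the outcomes $n,t$ tends to
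\[
\frac{\tau(PF_nPF_t)}{\tau(P)}=\frac{\tau(F_nF_t)}{\tau(P)},
\]
which is $0$ for rejected pairs. By \eqref{threefifths}, the game has value at least $3/5$, a contradiction.
\end{proof}

\subsection{The rational functions}

Let $M$ and $L$ be positive integers, let $\delta\in(0,1)$ be rational, and let
\[
W(x,y)=\sum_{i,j=1}^L\frac{\gamma_{ij}}{(x+i)(y+j)},\qquad\gamma_{ij}\in\Q,
\]
satisfy
\begin{equation}\label{admissible}
W<M(x^2+y^2)+w\qquad\text{on }\Sigma .
\end{equation}
Put
\[
\psi(x,y)=x^2+y^2+\sum_{i=1}^L\Big(\frac1{x+i}+\frac1{y+i}\Big),\qquad\ep=\frac{\sigma}{4(L+1)y_0^2}.
\]
We call
\[
f(x,y,z)=M(x^2+y^2-2xyz)+\phi(y)+z^2W(x,y)+\ep\psi(x,y),
\]
on the box $(0,2)\times(0,y_0+1)\times(-\delta,\delta)$, a \dfn{test function} for the game. It has rational coefficients and no poles on the closed box. Condition \eqref{admissible} consists of finitely many inequalities between algebraic numbers, so an algorithm can list all test functions of a given game.

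Direct expansion gives
\begin{equation}\label{hessian}
\Delta^2f=T+T'+\ep\,\Delta^2\psi,
\end{equation}
where
\begin{align*}
T&=M(H^2+K^2)-2M(HB+AK)Z+\Delta^2\phi(B)[K]+Z^2W(A,B),\\
T'&=-2MHKC+(CZ+ZC)\Delta W+C^2\Delta^2W .
\end{align*}

\begin{proposition}\label{yes}
If the game has value at most $1/2$, then some test function is jointly matrix convex.
\end{proposition}
\begin{proof}
Take $M$ from Lemma \ref{penalty}, and put $g=M(x^2+y^2+\theta)+w$. The functions $1/(x+i)$, $i\ge1$, span dense subspaces of $C(I)$ and of $C(J)$. Indeed, the Cauchy transform of an annihilating measure is analytic at infinity and has zeros accumulating there, so the measure is zero. Hence we can choose $L$ and $W$ with
\[
g-\sigma/2<W<g\qquad\text{on }I\times J.
\]
Then \eqref{admissible} holds. It remains to choose $\delta$.

If $Z=1$, Lemma \ref{penalty} gives $T\ge\sigma/2$. By homogeneity in $(H,K,Z)$ and continuity, $T\ge\frac\sigma2Z^2$ for every real scalar $Z$. Since $T$ does not involve $C$, diagonalizing $Z$ gives
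\[
T\ge\frac\sigma2Z^2
\]
for every self-adjoint $Z$ on the third factor.

We now estimate $T'$. Put $R_i=(A+i)^{-1}$ and $S_j=(B+j)^{-1}$, which are positive contractions. For a vector $v$, define $\beta\ge0$ by
\begin{align*}
\beta^2&=\norm{Zv}^2+\ip{(\Delta^2\psi)v}{v}\\
&=\norm{Zv}^2+\norm{Hv}^2+\norm{Kv}^2+\sum_{i=1}^L\Big(\|R_i^{1/2}HR_iv\|^2+\|S_i^{1/2}KS_iv\|^2\Big).
\end{align*}
For $W_{ij}=(x+i)^{-1}(y+j)^{-1}$ we have
\begin{align*}
\Delta W_{ij}&=-S_j(R_iHR_i)-R_i(S_jKS_j),\\
\Delta^2W_{ij}&=S_j(R_iHR_iHR_i)+R_i(S_jKS_jKS_j)+(R_iHR_i)(S_jKS_j).
\end{align*}
Operators on different factors commute, and $\norm C\le\delta$. Therefore
\begin{align*}
|\ip{HKCv}{v}|&=|\ip{CHv}{Kv}|\le\delta\beta^2,\\
|\ip{(CZ+ZC)(\Delta W_{ij})v}{v}|&\le2|\ip{C(\Delta W_{ij})v}{Zv}|\le4\delta\beta^2,\\
\big|\ip{C^2(\Delta^2W_{ij})v}{v}\big|&\le3\delta^2\beta^2 .
\end{align*}
By \eqref{hessian},
\[
\ip{(\Delta^2f)v}{v}\ge\Big(\min(\ep,\sigma/2)-\delta\Big(2M+7\sum_{i,j}|\gamma_{ij}|\Big)\Big)\beta^2 .
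\]
This is nonnegative for all sufficiently small $\delta$.
\end{proof}

\begin{proposition}\label{no}
Suppose the game has a solution in a tracial algebra $\cN$, and let $\cM=M_r(\cN)$. Then for every test function $f$, the map
\[
(a,b,z)\mapsto\ip{f(L_a,R_b,z)1}{1}_{L^2(\cM,\tau)}
\]
is not convex. If $\cN$ is a matrix algebra, no test function is jointly matrix convex.
\end{proposition}
\begin{proof}
Take $(a,b)$ from Lemma \ref{complete}, and consider the line $(a+tb,\,b+ta,\,t)$ near $t=0$. Thus
\[
(A,B,C)=(L_a,R_b,0),\qquad(H,K,Z)=(L_b,R_a,1).
\]
Here $T'=0$, and the vector $v=1$ satisfies $Hv=Bv$ and $Kv=Av$. The spectral measure of $(A,B)$ at $v$ has mass $\tau(P_sQ_n)$ at $(x_s,y_n)$, so it is concentrated on $\Sigma$. By \eqref{tracehessian} and \eqref{admissible},
\begin{align*}
\ip{Tv}{v}&=\tau\big(\Delta^2\phi(b)[a]\big)+\ip{\big(W(A,B)-M(A^2+B^2)\big)v}{v}\\
&\le\cE(a,b)\le-\sigma .
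\end{align*}
Also $\norm{\Delta^2\psi}\le(L+1)(\norm H^2+\norm K^2)\le2(L+1)y_0^2$. Hence
\[
\ip{(\Delta^2f)v}{v}\le-\sigma/2<0.
\]
If $\cM=M_k(\C)$, then $L^2(\cM,\tau)\cong\C^k\otimes\C^k$, with left and right multiplications acting on the two factors. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
A rational affine change of each variable carries the box of a test function onto $(-1,1)^3$. Neither this change nor the addition of dummy variables affects joint matrix convexity. So we may regard test functions as elements of $\mathcal R_d$.

By Theorem \ref{mipre} and Propositions \ref{yes} and \ref{no}, a machine fails to halt if and only if some test function of its game is jointly matrix convex. If the jointly matrix convex elements of $\mathcal R_d$ could be enumerated, we could compare that list with the list of test functions, and so enumerate the non-halting machines. This is impossible.
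\end{proof}

\begin{proof}[Proof of Theorem \ref{connes}]
Take the game of the machine in Lemma \ref{tracialsolution}. It has value at most $1/2$, so Proposition \ref{yes} provides a jointly matrix convex test function. Apply Proposition \ref{no} to this function, and rescale its box.
\end{proof}

\section{Automatic analyticity and the Kraus formula}\label{sec:kraus}

We turn to general commuting tuples. Let $\Pi$ be the open upper half plane. A \dfn{Pick function} is a holomorphic map from $\Pi^d$ to $\overline\Pi$. We begin with a familiar form of the one variable theorem.

\begin{lemma}\label{onevariable}
Let $g$ be real analytic on an open interval $I$ containing $0$. The following are equivalent.
\begin{enumerate}
\item $g$ is matrix convex on $I$.
\item $g$ is matrix convex near $0$.
\item The function $h(\zeta)=\zeta\big(g(0)-g(1/\zeta)\big)$, defined for large $\zeta$, continues to a Pick function on $\Pi$.
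\end{enumerate}
\end{lemma}
\begin{proof}
The formula of Theorem \ref{kraus} says that $h(\zeta)=-b+\int(\la-\zeta)^{-1}d\mu(\la)$. So (1) implies (2), and (2) implies (3).

Assume (3). Since $h$ is analytic at infinity and real for large real $\zeta$, Nevanlinna's representation gives it this form, with $\mu$ finite and compactly supported. Moreover, $h$ continues analytically across $\{1/t:t\in I,\ t\ne0\}$ with real values. By Stieltjes inversion, $\mu$ vanishes there. Thus the formula of Theorem \ref{kraus} holds on $I$.
\end{proof}

\subsection{Analyticity}

The next lemma is Bernstein's argument for separate analyticity (see \cite{siciak}). It applies to both of our notions of convexity, so jointly matrix convex functions are also automatically analytic.

\begin{lemma}\label{analytic}
A convex function on an open convex set which is matrix convex in each variable separately is real analytic.
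\end{lemma}
\begin{proof}
The function $f$ is continuous. After translating and scaling, assume its domain contains $[-3,3]^d$. Fix all variables but one in $[-1,1]$, and apply Theorem \ref{kraus} to the resulting function $g$. The measure $\mu$ is supported in $[-1/3,1/3]$, and
\[
2\mu(\R)\le g(1)+g(-1)-2g(0).
\]
So $\mu(\R)$, $a$ and $b$ are bounded independently of the fixed variables. Hence $g$ extends holomorphically to the disk of radius $2$, with a uniform bound.

Consider the Fourier coefficients $c_k$, $k\in\mathbb Z^d$, of $f(\cos\theta_1,\dots,\cos\theta_d)$. Shifting the contour in $\theta_i$ gives $|c_k|\le Ce^{-\alpha|k_i|}$ for each $i$, with fixed $C,\alpha>0$. Thus $|c_k|\le Ce^{-\alpha\max_i|k_i|}$, and $f$ is real analytic on $(-1,1)^d$.
\end{proof}

\subsection{The formula}

We need a simple case of the support theorem for the Radon transform.

\begin{lemma}\label{support}
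Let $\nu$ be a compactly supported distribution on $\R^d$, and let $U\subseteq\R^d$ be open. If $\supp\nu_x\subseteq(-\infty,1]$ for all $x\in U$, then $x\cdot\xi\le1$ for all $x\in U$ and $\xi\in\supp\nu$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the space of smooth functions on $\R$ vanishing near $(-\infty,1]$. For $\psi\in\mathcal F$ and $x\in U$, we have $\ip{\nu}{\psi(x\cdot\xi)}=0$. Differentiating in $x$ gives $\ip{\nu}{\xi^\alpha\psi^{(|\alpha|)}(x\cdot\xi)}=0$ for every multi-index $\alpha$. Differentiation maps $\mathcal F$ onto itself, so all moments of $\psi(x\cdot\xi)\nu$ vanish for every $\psi\in\mathcal F$. Hence $\psi(x\cdot\xi)\nu=0$.
\end{proof}

From now on $G$ is open and convex with $0\in G$. Thus $G^\circ$ is compact, and $x\cdot\xi<1$ on $G\times G^\circ$.

\begin{proposition}\label{representation}
In Theorem \ref{commkraus}, condition (3) implies condition (4).
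\end{proposition}
\begin{proof}
Write $f=\sum f_k$ near $0$, where $f_k$ is a homogeneous polynomial of degree $k$ and $|f_k(z)|\le CR^k|z|^k$ on $\C^d$. For $x\in\R^d$, let $\mu_x$ be the measure of Theorem \ref{kraus} for $t\mapsto f(tx)$. Then $f_{k+2}(x)=\int\la^kd\mu_x$ for $k\ge0$.

The entire function $\Theta(z)=\sum f_k(z)/k!$ has exponential type. For real $x$,
\[
\Theta(ix)=f_0+if_1(x)+\int\frac{e^{i\la}-1-i\la}{\la^2}\,d\mu_x(\la),
\]
so $|\Theta(ix)|\le|f_0|+|f_1(x)|+f_2(x)/2$. By the Paley--Wiener--Schwartz theorem, an entire function of exponential type with polynomial growth on $i\R^d$ has the form $\ip{\nu}{e^{z\cdot\xi}}$ for a compactly supported distribution $\nu$. Take this $\nu$ for $\Theta$. Its moments are real, so it is real.

The $k$-th moment of $\nu_x$ is $f_k(x)$. Thus $\la^2\nu_x$ and $\mu_x$ have the same moments, so they are equal, and $\nu$ is a Kraus distribution. If $x\in G$, then $\mu_x$, and hence $\nu_x$, is supported in $(-\infty,1]$. By Lemma \ref{support}, $\supp\nu\subseteq G^\circ$. Finally, for $x\in G$,
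\[
\ip{\nu}{\frac1{1-x\cdot\xi}}=\ip{\nu_x}{1+\la+\frac{\la^2}{1-\la}}=f_0+f_1(x)+\int\frac{d\mu_x}{1-\la}=f(x).\qedhere
\]
\end{proof}

\subsection{Convexity}

The distribution $\nu$ need not be positive, so convexity cannot be read off from \eqref{formula}. Instead we use the fact that the \emph{entire} real line through two compatible tuples consists of commuting tuples. This supplies boundary values for the maximum principle.

\begin{lemma}\label{maximum}
Let $f$ and $\nu$ be as in Theorem \ref{commkraus}(4). Let $A,B$ be compatible commuting tuples of bounded self-adjoint operators, where $B$ has joint spectrum in $G$, and let $s\in\R$. Then
\[
\Phi(\zeta)=(s+\zeta)^2\ip{\nu}{\big(s+\zeta-\xi\cdot(A+\zeta B)\big)^{-1}}
\]
satisfies $\im\Phi(\zeta)\le(\im\zeta)f(B)$ for $\zeta\in\Pi$.
\end{lemma}
\begin{proof}
There is $\gamma>0$ with $1-\xi\cdot B\ge\gamma$ for all $\xi$ in a bounded neighborhood of $G^\circ$. For $\ep>0$, define $\Phi_\ep$ by replacing $s$ with $s+i\ep$. The operator being inverted then has imaginary part at least $\ep+\gamma\im\zeta$ for $\zeta\in\overline\Pi$. So $\Phi_\ep$ is holomorphic near $\overline\Pi$, and $\Phi_\ep\to\Phi$ on $\Pi$ as $\ep\to0$. Expanding at infinity,
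\[
\Phi_\ep(\zeta)=\zeta\ip{\nu}{(1-\xi\cdot B)^{-1}}+O(1)=\zeta f(B)+O(1).
\]

For $u\in\Pi$ and $x\in\R^d$, we have
\[
u^2\ip{\nu}{\frac1{u-x\cdot\xi}}=uf(0)+\ip{\nu_x}{\la}+\ip{\la^2\nu_x}{\frac1{u-\la}},
\]
and the imaginary part of this is at most $f(0)\im u$. If $\zeta$ is real, then $A+\zeta B$ is a commuting self-adjoint tuple. Its functional calculus, with $u=s+\zeta+i\ep$, gives $\im\Phi_\ep(\zeta)\le\ep f(0)$.

So for each unit vector $v$, the bounded harmonic function
\[
\im\ip{\big(\Phi_\ep(\zeta)-\zeta f(B)\big)v}{v}
\]
is at most $\ep f(0)$ on $\R$, and hence on $\Pi$. Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commkraus}]
For $x,y\in\R^d$ and self-adjoint matrices $S,T$, the tuples $(x_i+y_iS)_i$ and $(x_i+y_iT)_i$ are compatible. So (1) implies (2). By Lemma \ref{analytic}, (2) implies (3), and by Proposition \ref{representation}, (3) implies (4).

Assume (4), and let $A,B$ be compatible commuting tuples of bounded operators with joint spectra in $G$. Apply Lemma \ref{maximum} with $s=1$. The function $\Phi$ is now holomorphic near $[0,\infty)$, where
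\[
\Phi(\zeta)=(1+\zeta)\,f\Big(\frac{A+\zeta B}{1+\zeta}\Big).
\]
Thus $\zeta f(B)-\Phi(\zeta)$ is self-adjoint on $[0,\infty)$ and has nonnegative imaginary part on $\Pi$. Its derivative on $[0,\infty)$ is therefore positive semidefinite. Comparing with $\zeta=0$ gives $\Phi(\zeta)\le f(A)+\zeta f(B)$ for $\zeta\ge0$. Division by $1+\zeta$ yields \eqref{convex}.
\end{proof}

\begin{corollary}
For every $d$, it is decidable whether $f\in\mathcal R_d$ is matrix convex on $(-1,1)^d$.
\end{corollary}
\begin{proof}
By Theorem \ref{commkraus}(3) and Lemma \ref{onevariable}, the condition is that
\[
\im\big(\zeta f(0)-\zeta f(x/\zeta)\big)\ge0
\]
for all $x\in\R^d$ and $\zeta\in\Pi$ at which the expression is defined. (This inequality itself excludes poles in $\Pi$.) Tarski's theorem applies.
\end{proof}

\section{Continuation theorems}\label{sec:cont}

Let $\cC=\{(t,tx):t>0,\ x\in G\}$ be the cone over $G$.

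\begin{theorem}\label{tube}
A function $f:G\to\R$ is matrix convex if and only if there is a holomorphic function $F$ on the tube $\R^{d+1}+i\cC$ such that $F(it,itx)=itf(x)$ for $t>0$ and $x\in G$, and
\[
\im F(X+iY)\le\im F(iY)\qquad(X\in\R^{d+1},\ Y\in\cC).
\]
\end{theorem}
\begin{proof}
If $f$ is matrix convex, put $F(z_0,z)=z_0^2\ip{\nu}{(z_0-z\cdot\xi)^{-1}}$. On the tube, $z_0-z\cdot\xi$ has positive imaginary part for $\xi\in G^\circ$, so $F$ is holomorphic. The inequality is Lemma \ref{maximum} for scalar tuples, with $X=(s,A)$, $Y=(t,tB)$ and $\zeta=it$.

Conversely, $f(x)=-iF(i,ix)$ is real analytic. The identity $F(z_0,z)=z_0f(z/z_0)$ holds near $(i,0)$, and $F(cZ)=cF(Z)$ for $c>0$, since both hold on $i\cC$. Hence, for real $x$, the Pick function $\zeta f(0)-F(\zeta,x)$ continues $\zeta\big(f(0)-f(x/\zeta)\big)$. Apply Lemma \ref{onevariable} and Theorem \ref{commkraus}(3).
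\end{proof}

The condition of Theorem \ref{tube} involves only the cone $\cC$ and the homogeneous function $(t,tx)\mapsto tf(x)$ on it. So matrix convexity does not depend on which affine cross section of the cone is used.

Next we show that matrix convexity propagates from a single point.

\begin{theorem}
Let $f$ be real analytic on a connected open set $\Omega\subseteq\R^d$, and matrix convex on some ball in $\Omega$. Then $f$ extends to a matrix convex function on the convex hull of $\Omega$.
\end{theorem}
\begin{proof}
Center the ball at $0$, and let $\nu$ be the Kraus distribution of $f$ there. Formula \eqref{formula} defines a matrix convex function $\tilde f$ on the open convex set
\[
G=\{x:x\cdot\xi<1\text{ for all }\xi\in\supp\nu\}.
\]
It agrees with $f$ on the component $\Omega_0$ of $\Omega\cap G$ containing $0$. We must show that $\Omega_0=\Omega$.

If not, $\Omega_0$ has a boundary point $b\in\Omega$, and $b\in\partial G$. Take a ball $D\subseteq\Omega$ around $b$. The convex set $D\cap G$ meets $\Omega_0$, so it lies in $\Omega_0$. Thus $\tilde f$ extends analytically to $G\cup D$. For a small $\eta>0$ and all $x$ near $(1+\eta)b$, the segment $[0,x]$ lies in $G\cup D$. By Lemma \ref{onevariable} and Theorem \ref{kraus}, $\supp\nu_x\subseteq(-\infty,1]$ for these $x$. Lemma \ref{support} gives $(1+\eta)b\cdot\xi\le1$ on $\supp\nu$. So $b\in G$, a contradiction.
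\end{proof}

Finally, we compare our class with the one in \cite{amy}. A Pick function $f$ is in the \dfn{L\"owner class} if
\[
f(z)-\overline{f(z')}=\sum_{i=1}^d(z_i-\overline{z_i'})K_i(z,z')
\]
for positive semidefinite kernels $K_i$ on $\Pi^d$. We use two facts from \cite{amy}. First, let $f$ be $C^1$ on an open set, and suppose that $\frac d{dt}f(S(t))|_{t=0}\ge0$ for every $C^1$ path of commuting tuples in that set with $S_i'(0)\ge0$ for all $i$. Then $f$ continues to a function in the L\"owner class. Second, for $d\ge3$ there are rational Pick functions, real on $\R^d$, which are not in the L\"owner class. Matrix concavity requires no such kernels.

\begin{corollary}\label{jensen}
Let $f:(0,\infty)^d\to(0,\infty)$ be real analytic, and suppose it continues to a Pick function. Then $-f$ is matrix convex. If $d\ge3$, there is a rational $f$ of this kind which violates Jensen's inequality for a convex combination of $d+1$ commuting tuples which is itself a commuting tuple. In particular, $-f$ has no matrix convex free extension to the $d$-tuples of positive definite matrices.
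\end{corollary}
\begin{proof}
For $\ep>0$, put $f_\ep(x)=f\big((x_i/(1+\ep x_i))_i\big)$. This is a Pick function, which we extend to $-\Pi^d$ by reflection. Its homogenization
\[
F_\ep(t,x)=tf\Big(\frac{x_1}{t+\ep x_1},\dots,\frac{x_d}{t+\ep x_d}\Big)
\]
is real analytic on the cone where all $x_i>0$ and $t+\ep x_i>0$. This cone contains $Y=(0,1,\dots,1)$, and $F_\ep(Y)=0$. For $X=(t,x)\in\R^{d+1}$ with $t\ne0$,
\[
\zeta F_\ep(Y+X/\zeta)=tf_\ep\Big(\frac{x_1+\zeta}t,\dots,\frac{x_d+\zeta}t\Big)
\]
is a Pick function of $\zeta$. For $t=0$ the left side is zero. By Lemma \ref{onevariable} and Theorem \ref{commkraus}(3), $-F_\ep$ is matrix convex on the cross section $\sum x_i=d$. Restrict to the subcone $t>0$ and change the cross section, using Theorem \ref{tube}. This shows that $-f_\ep$ is matrix convex. Let $\ep\to0$.

Now let $d\ge3$, and take a real rational Pick function outside the L\"owner class. Choose a closed box free of poles, compose in each variable with an automorphism of $\Pi$ carrying $(0,\infty)$ into the corresponding side, and add a constant. These operations and their inverses preserve the L\"owner class. So we obtain a rational $f$ as in the statement which is outside that class.

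Suppose $f$ satisfies Jensen's inequality for $d+1$ tuples. Let $S,T$ be commuting tuples with $0<S_i\le T_i$, and let $0<\ep<1$. For small $\eta>0$, let $X^{(i)}$ be the commuting tuple with $i$-th entry
\[
\frac d\ep\big(T_i-(1-\ep)S_i\big)-(d-1)\eta>0
\]
and all other entries $\eta$. Then $T=(1-\ep)S+\frac\ep d\sum_iX^{(i)}$. As $f$ is positive, $f(T)\ge(1-\ep)f(S)$, and hence $f(T)\ge f(S)$.

Given a path with all $S_i'(0)\ge0$, apply this to $S(0)$ and $(S_i(t)+\eta t)_i$ for small $t>0$. Differentiate, and let $\eta\to0$. We get $\frac d{dt}f(S(t))|_{t=0}\ge0$, which puts $f$ in the L\"owner class, a contradiction.

A free extension agrees with $f$ on all commuting tuples, so its concavity would imply Jensen's inequality. This proves the last assertion.
\end{proof}

\end{document}
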